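# Approximating connected correlations of every fixed order in the ferromagnetic Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldberg and Jerrum gave a fully polynomial randomised approximation scheme (FPRAS) for the covariance of two spins in a zero-field ferromagnetic Ising model. We give an FPRAS for the joint cumulant (Ursell function) of any fixed number of spins, on every graph and at every temperature. The analysis rests on a quantitative form of Shlosman's sign theorem: an Ursell function of fixed order is, up to its sign and a polynomial factor, the value of its largest tree diagram. We also show that approximation is NP-hard when the order is unbounded, and #BIS-hard already at order two when a nonnegative external field is allowed.

## 1. Introduction

Let $G=(V,E)$ be a graph with $n$ vertices, $m\ge1$ edges and edge weights $\beta_e>1$. In the zero-field ferromagnetic Ising model, a configuration $\sigma\in\{\pm1\}^V$ has probability proportional to the product of $\beta_e$ over the edges whose ends agree. Equivalently, its probability is proportional to
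$$\prod_{e=ab\in E}(1+\lambda_e\sigma_a\sigma_b),\qquad \lambda_e=\frac{\beta_e-1}{\beta_e+1}\in(0,1).$$
Write $\langle\cdot\rangle_G$ for expectation. Given *terminals* $1,\dots,k$ at positions $x_1,\dots,x_k\in V$, not necessarily distinct, the *Ursell function* is the joint cumulant
$$u_G(x_1,\dots,x_k)=\sum_{\pi}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{P\in\pi}\Big\langle\prod_{j\in P}\sigma_{x_j}\Big\rangle_G ,\tag{1}$$
where $\pi$ ranges over the partitions of $\{1,\dots,k\}$. It vanishes for odd $k$, and for $k=2$ it is the covariance.

### Previous results

Jerrum and Sinclair [JS93] gave an FPRAS for the partition function. Goldberg and Jerrum proved the following.

**Theorem GJ** [GJ19]. *There is an FPRAS for $\langle\sigma_a\sigma_b\rangle_G$, where the input consists of $G$, $a$, $b$ and rational weights $\beta_e>1$ written in unary.*

For *moments*, more is now available. The high-temperature expansion and Fisher's gadget [Fi66] reduce any moment $\langle\prod_{v\in S}\sigma_v\rangle_G$ to weighted perfect matchings. OpenAI's 2026 FPRAS for perfect matchings in general graphs (see Liu and Meng [LM26]) therefore approximates all moments. See [TBP26, Appendix D] for a related reduction in the other direction.

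These results give only additive approximations to higher *cumulants*, because (1) can cancel to exponential precision. For example, take the path $0,1,\dots,\ell+2$ with all $\lambda_e=\lambda$. The spins at $0,1,\ell+1,\ell+2$ have moment $\lambda^2$ but cumulant $-2\lambda^{2\ell+2}$. To my knowledge, no relative approximation scheme on general graphs was known for any even $k\ge4$.

On the structural side, Shlosman [Sh86] proved that
$$U_G(x_1,\dots,x_k):=(-1)^{k/2-1}u_G(x_1,\dots,x_k)\ge0\qquad(k\text{ even}).$$
Camia, Jiang and Newman [CJN23, CJN26] proved that $U_G$ is increasing in every edge weight. Aizenman's tree diagram bound [Ai82] bounds $U_G$ from above for $k=4$.

### New results

**Theorem 1.** *There is a randomised algorithm that takes $G$, rational weights $\beta_e>1$ in binary, vertices $x_1,\dots,x_k$ and $\varepsilon\in(0,1)$, and outputs $\hat u$ with*
$$\Pr\big[e^{-\varepsilon}\le \hat u/u_G(x_1,\dots,x_k)\le e^{\varepsilon}\big]\ge 3/4\qquad(0/0:=1).$$
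*It runs in time $L^{O(k)}\varepsilon^{-O(1)}$, where $L$ is the length of the instance. In particular, there is an FPRAS for the Ursell function of every fixed order.*

The case $k=2$ is Theorem GJ, which we use as a subroutine. All Ursell functions of a given order have the same sign. Hence Theorem 1 also gives an FPRAS for each fixed-order cumulant of the magnetisation $\sum_v\sigma_v$, and for the Binder cumulant.

Let $k=2r+2$. A *diagram* is a tree whose leaves are the $k$ terminals and whose $r$ internal nodes have degree four, together with a position $\phi(p)\in V$ for each node $p$. We require $\phi(j)=x_j$ for each leaf $j$, and positions may coincide. The *value* of the diagram is the product of $\langle\sigma_{\phi(p)}\sigma_{\phi(q)}\rangle_G$ over its $3r+1$ edges $pq$. Let $T(x_1,\dots,x_k)$ be the largest value of a diagram.

**Theorem 2.** *For all ferromagnetic weights, all $k=2r+2\ge4$ and all $x\in V^k$,*
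$$(12rm)^{-r}\,T(x)\ \le\ U_G(x)\ \le\ (k-1)!\,(8n+16m)^r\,T(x).$$

The upper bound is of Aizenman's type. The lower bound is the main new inequality. Neither constant depends on the weights.

The restrictions to fixed order and zero field in Theorem 1 are both needed, under standard assumptions.

**Theorem 3.**

*(a) Fix a rational $\beta>1$. If $k$ is part of the input, it is NP-hard to approximate $u_G(x_1,\dots,x_k)$ within a factor $2$. This holds even for planar graphs of maximum degree three with all weights equal to $\beta$.*

*(b) If nonnegative vertex-dependent external fields are allowed, an FPRAS for the covariance of two spins would give an FPRAS for #BIS, the problem of counting independent sets in bipartite graphs.*

### Method and credit

Section 3 expresses $U_G$ recursively as a sum of nonnegative terms indexed by clusters. Lemmas 4 and 5 there are due to Camia, Jiang and Newman [CJN26]; we include short proofs in the form we need. Sampling this recursion directly fails, because the clusters that matter can be exponentially rare.

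Sections 5 and 6 force the clusters through prescribed vertices. This gives an unbiased estimator that never exceeds $T$ times a polynomial. The lower bound of Theorem 2, proved in Section 4, then shows that polynomially many samples suffice.

We use the switching principle of [GHS70, Ai82] in a finite form (compare [Li17]), and the backbone exploration of [Ai82, AF86]. Lemma 9 is an exact, algorithmic counterpart of the multi-point connectivity bounds in [ADC21, Appendix A]. Avoiding overcounting by accepting only a canonical witness is an idea of Karp and Luby [KLM89].

## 2. Even subgraphs and switching

Throughout, $H$ is a subgraph of $G$. We write $H-e$ for deletion of an edge and $H-C$ for deletion of a vertex set. The symbol $\oplus$ denotes symmetric difference, and a vertex is identified with its singleton.

For an edge set $\eta$, let $\partial\eta$ be its set of odd-degree vertices and let $\lambda^\eta=\prod_{e\in\eta}\lambda_e$. Put
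$$Z_H(S)=\sum_{\eta\subseteq E(H):\ \partial\eta=S}\lambda^\eta,\qquad Z_H=Z_H(\emptyset).$$
The high-temperature expansion states that $\langle\prod_{v\in S}\sigma_v\rangle_H=Z_H(S)/Z_H$.

Let $g_H(a,b)=\langle\sigma_a\sigma_b\rangle_H$ and $g=g_G$. Then $g_H(a,b)>0$ exactly when $a$ and $b$ are connected in $H$. Griffiths' inequalities [Gr67] give
$$g_H\le g,\qquad g_H(a,b)\,g_H(b,c)\le g_H(a,c),\qquad g_H(a,b)\ge\lambda_{ab}\quad(ab\in E(H)).\tag{2}$$

For $e=ab\in E(H)$ we have
$$Z_H(S)=Z_{H-e}(S)+\lambda_eZ_{H-e}(S\oplus a\oplus b).\tag{3}$$
Set $\alpha^H_e=Z_{H-e}/Z_H=1/(1+\lambda_eg_{H-e}(a,b))\le1$. Then
$$g_H(a,y)=\alpha_e^H\big(g_{H-e}(a,y)+\lambda_e\,g_{H-e}(b,y)\big).\tag{4}$$

A *triple* on $H$ is $(\eta_1,\eta_2,\omega)$ with $\eta_1\cup\eta_2\subseteq\omega\subseteq E(H)$. Its *sources* are $(\partial\eta_1,\partial\eta_2)$, and its weight is
$$\prod_{e\in\eta_1\oplus\eta_2}\lambda_e\prod_{e\in\omega\setminus(\eta_1\oplus\eta_2)}\lambda_e^2\prod_{e\in E(H)\setminus\omega}(1-\lambda_e^2).$$
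This equals $\lambda^{\eta_1}\lambda^{\eta_2}$ times the probability of obtaining $\omega$ from $\eta_1\cup\eta_2$ by *sprinkling*, that is, by adding each other edge $e$ of $H$ independently with probability $\lambda_e^2$. So the triples with sources $(S_1,S_2)$ have total weight $Z_H(S_1)Z_H(S_2)$.

**Switching.** Let $\xi\subseteq\omega$ be a $y$–$z$ path chosen as a function of $\omega$. The map
$$(\eta_1,\eta_2,\omega)\mapsto(\eta_1\oplus\xi,\ \eta_2\oplus\xi,\ \omega)$$
is a weight-preserving involution that changes both source sets by $y\oplus z$. This fact, the formula for the total weight, and (3) are algebraic. They hold on multigraphs with weights in any commutative ring.

Consider the triples with sources $(a\oplus b,\emptyset)$ in which the component of $a$ in $(V(H),\omega)$ has vertex set $C$. Let $\mu_H^{a,b}(C)$ be their total weight divided by $Z_H^2$. The component of $a$ always contains $b$. Switching along a $y$–$b$ path gives
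$$\sum_{C\ni y}\mu_H^{a,b}(C)=g_H(a,y)\,g_H(y,b).\tag{5}$$

## 3. Positive recursions

Let $I$ be a finite set of terminals with positions $x_j$. For $B\subseteq I$, let $U_H(B)$ be the signed Ursell function in $H$ of the terminals in $B$. It is defined to be zero if $B$ is empty, has odd size, or has a terminal outside $V(H)$. The notation $U_H(a,B)$ or $T(a,B)$ adds one more terminal at the vertex $a$, and similarly for two more.

We work in the ring $\mathbb C[t_j:j\in I]/(t_j^2:j\in I)$. Write $f[B]$ for the coefficient of $\prod_{j\in B}t_j$ in $f$, and $\preceq$ for coefficientwise inequality.

Add to $H$ a ghost vertex $o$. For each $j$ with $x_j\in V(H)$, add an edge $x_jo$ of weight $\mathrm i t_j$, where $\mathrm i^2=-1$. Let $\hat Z_H(S)$ and $\hat g_H(a,b)=\hat Z_H(a\oplus b)/\hat Z_H$ refer to this extended graph. Then
$$\hat Z_H/Z_H=\Big\langle\exp\Big(\mathrm i\sum_{j:\,x_j\in V(H)}t_j\sigma_{x_j}\Big)\Big\rangle_H .$$
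Moreover, $\hat g_H(a,o)$ and $\hat g_H(a,b)$ are the expectations of $\sigma_a$ and $\sigma_a\sigma_b$ after tilting by this exponential. The tilted mean and covariance are derivatives of the cumulant generating function, so
$$\begin{aligned}
F_H&:=-\log(\hat Z_H/Z_H) &&\text{has}& F_H[B]&=U_H(B),\\
M_a^H&:=-\mathrm i\,\hat g_H(a,o) &&\text{has}& M_a^H[B]&=U_H(a,B),\\
K_{ab}^H&:=\hat g_H(a,b)+M_a^HM_b^H &&\text{has}& K^H_{ab}[B]&=U_H(a,b,B).
\end{aligned}$$
Set $M_a^H=0$ if $a\notin V(H)$. Define also
$$D_{ab}^H=g_H(a,b)-\hat g_H(a,b),\qquad R_C^H=\exp\big(2(F_H-F_{H-C})\big).$$
The series $M$ has only terms of odd degree, and $F,K,D,R$ have only terms of even degree. The constant terms of $F$ and $D$ are zero.

For $e=ab\in E(H)$, put $d_e^H=\alpha_e^H\lambda_eD_{ab}^{H-e}$. Apply (3) in the extended graph, first with $S=\emptyset$ and then with $S=a\oplus o$. This gives
$$\exp(F_H-F_{H-e})=(1-d_e^H)^{-1},\tag{6}$$
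$$M_a^H=\alpha_e^H\big(M_a^{H-e}+\lambda_eM_b^{H-e}\big)+d_e^HM_a^H.\tag{7}$$

**Lemma 4** (cf. [CJN26]). *For $a,b\in V(H)$,*
$$K_{ab}^H=\sum_C\mu_H^{a,b}(C)\,R_C^H.\tag{8}$$
*If $j\in B$ and $c=x_j\in V(H)$, then*
$$D_{ab}^H[B]=\sum_C\mu_H^{a,c}(C)\big(R_C^HM_b^{H-C}\big)[B\setminus j]+\sum_C\mu_H^{b,c}(C)\big(R_C^HM_a^{H-C}\big)[B\setminus j].\tag{9}$$

*Proof.* We have
$$\hat Z_H^2K^H_{ab}=\hat Z_H(a\oplus b)\hat Z_H-\hat Z_H(a\oplus o)\hat Z_H(b\oplus o).$$
By switching along a $b$–$o$ path, this is the weight of the triples with sources $(a\oplus b,\emptyset)$ in which the component $C$ of $a$ avoids $o$.

For fixed $C$, this weight factors as $w^{a,b}(C)\hat Z_{H-C}^2$, where $w^{a,b}(C)$ is the contribution of the edges meeting $C$. The ghost edges at $C$ lie outside $\omega$, so each contributes $1+t_j^2=1$. Thus $w^{a,b}(C)$ does not depend on $t$. Setting $t=0$ gives $w^{a,b}(C)=\mu_H^{a,b}(C)Z_H^2/Z_{H-C}^2$, and (8) follows.

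For (9), the coefficient of $t_j$ in $D^H_{ab}$ is
$$-\mathrm i\,\hat Z_H^{-2}\big[\hat Z_H(a\oplus b\oplus c\oplus o)\hat Z_H-\hat Z_H(c\oplus o)\hat Z_H(a\oplus b)\big],$$
where the ghost edge of $j$ is now omitted. By switching, the bracket is the weight of the triples with sources $(a\oplus b\oplus c\oplus o,\emptyset)$ in which $a$ and $b$ lie in different components.

Each component contains an even number of $a,b,c,o$, counted with multiplicity. So either $a$ is joined to $c$ and $b$ to $o$, or $b$ is joined to $c$ and $a$ to $o$. In the first case, fixing the component $C\not\ni b$ of $a$ gives weight
$$w^{a,c}(C)\,\hat Z_{H-C}(b\oplus o)\,\hat Z_{H-C}=\mathrm i\,w^{a,c}(C)\,\hat Z_{H-C}^2\,M_b^{H-C}.$$
This yields the first sum in (9). The second case is symmetric. ∎

**Lemma 5** ([Sh86, CJN23, CJN26]). *We have $U_H\ge0$ and $D^H_{ab}\succeq0$. If $H'\subseteq H$, then $U_{H'}\le U_H$.*

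*Proof.* We prove $U_H(B)\ge0$, $D^H_{ab}[B]\ge0$ and $U_{H'}(B)\le U_H(B)$ for $|B|\le s$, for all graphs and terminals at once, by induction on even $s$. The case $s=0$ is trivial.

Assume the claims for $s$. Then $R_C^H$ is nonnegative up to degree $s$. By (8), $U$ is nonnegative up to order $s+2$, so $M$ is nonnegative up to degree $s+1$. By (9), $D$ is nonnegative up to degree $s+2$. By (6), so is $F_H-F_{H-e}=-\log(1-d_e^H)$. Finally, deleting an isolated vertex $v$ decreases $F$ by $F_{\{v\}}$, whose coefficients are values of $U$. ∎

Since $D^H_{ab}=M^H_aM^H_b-(K^H_{ab}-g_H(a,b))$, Lemma 5 gives $D^H_{ab}\preceq M^H_aM^H_b$. Therefore
$$0\preceq d_e^H\preceq\lambda_eM_a^HM_b^H\qquad(e=ab).\tag{10}$$

## 4. Proof of Theorem 2

### 4.1 Removing and moving terminals

**Lemma 6.** *Let $H$ be a spanning subgraph of $G$.*

*(a) If some terminal of $B$ is at $y$, then $U_H(a,b,B)\ge2\,g_H(a,y)\,g_H(y,b)\,U_H(B)$.*

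*(b) If $e=zv\in E(H)$, then $g_H(a,b)-g_{H-e}(a,b)\le2\,g_H(a,z)\,g_H(z,b)$.*

*Proof.* (a) By Lemma 5, $R_C^H\succeq2(F_H-F_{H-C})\succeq0$. If $y\in C$, then $F_{H-C}[B]=0$, so $R_C^H[B]\ge2U_H(B)$. Now use (8) and (5).

(b) Place two terminals at $a$ and $b$. By (6) and (10), the left side is at most
$$\lambda_e\big(g_H(z,a)g_H(v,b)+g_H(v,a)g_H(z,b)\big).$$
By (2), $\lambda_eg_H(v,\cdot)\le g_H(z,\cdot)$. ∎

The next lemma moves a terminal towards a target, at the price of deleting edges.

**Lemma 7.** *Fix $B$, and suppose $g_H(z,y)>0$. There is a sequence $(H_0,z_0),\dots,(H_\ell,z_\ell)$ with $(H_0,z_0)=(H,z)$ and $z_\ell=y$ such that:*

- *$H_{i+1}$ is obtained from $H_i$ by deleting one edge at $z_i$;*
- *$g_{H_i}(z_i,y)>0$ for all $i$;*
- *the ratio $U_{H_i}(z_i,B)/g_{H_i}(z_i,y)$ is nonincreasing in $i$.*

*Proof.* If $z\ne y$, choose an edge $e=zv$ of $H$. By (7) and Lemma 5,
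$$U_H(z,B)\ge\alpha_e^H\big(U_{H-e}(z,B)+\lambda_eU_{H-e}(v,B)\big).$$
By (4), some $z'\in\{z,v\}$ has $g_{H-e}(z',y)>0$. Among these vertices, let $z_1$ minimise $U_{H-e}(z',B)/g_{H-e}(z',y)$, and let $\theta$ be the minimum. Then $U_{H-e}(z',B)\ge\theta\,g_{H-e}(z',y)$ for both $z'\in\{z,v\}$. Hence $U_H(z,B)\ge\theta\,g_H(z,y)$ by (4).

Take $H_1=H-e$ and repeat. Each step deletes an edge, so the process reaches $y$ within $m$ steps. ∎

### 4.2 The lower bound

Call an internal node of a diagram *anchored* if it is adjacent to a leaf with the same position. Lemma 6(a) removes an anchored node that has three leaves. To create an anchor, we move a leaf towards its neighbour. If the deleted edges noticeably damage another edge of the diagram, Lemma 6(b) lets us reroute that edge through the moving leaf, and this also creates an anchor.

Let $\mathrm{val}_H$ denote the value of a diagram computed with $g_H$. Put $\Lambda=24rm$.

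**Claim.** *Let $H$ be a spanning subgraph of $G$, and let $I$ be a set of terminals with arbitrary positions. Let $\mathcal T$ be a diagram for $I$ with $r'\le r$ internal nodes, of which $s$ are not anchored. Then*
$$U_H(I)\ge2^{r'}\Lambda^{-s}\,\mathrm{val}_H(\mathcal T).$$

Taking $H=G$ and $s\le r'=r$ gives the lower bound of Theorem 2.

*Proof.* We use induction on $r'+s$. If $r'=0$, equality holds. So assume $r'\ge1$ and $\mathrm{val}_H(\mathcal T)>0$. The internal nodes form a tree, so some internal node $\nu$ is adjacent to at least three leaves. Let $y=\phi(\nu)$.

**Case 1: $\nu$ is anchored**, say by the leaf $j$. Delete two other leaves adjacent to $\nu$, at positions $a$ and $b$, and contract the edge $j\nu$ to the leaf $j$. The new diagram has $r'-1$ internal nodes, and at most $s$ of them are not anchored. Its value is $\mathrm{val}_H(\mathcal T)/(g_H(a,y)g_H(y,b))$. Lemma 6(a) and the induction hypothesis give the claim.

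**Case 2: $\nu$ is not anchored.** Choose a leaf $j$ adjacent to $\nu$ and put $B=I\setminus j$. Apply Lemma 7 with $z=x_j$ and target $y$. Let
$$\Pi_i=\prod_{pq\in E(\mathcal T)\setminus\{j\nu\}}g_{H_i}(\phi(p),\phi(q)).$$
Let $i$ be the first index such that $i=\ell$ or $\Pi_{i+1}<(1-\frac1{2m})\Pi_i$. Since $i\le m$, we have $\Pi_i\ge\Pi_0/2$.

Move the terminal $j$ to $z_i$. We construct a diagram $\mathcal T'$ for the new positions. It has $r'$ internal nodes, at most $s-1$ of which are not anchored, and it satisfies
$$\mathrm{val}_{H_i}(\mathcal T')\ge\frac{g_{H_i}(z_i,y)\,\Pi_i}{12rm}.\tag{11}$$

If $i=\ell$, then $z_i=y$. The same tree works, since $\nu$ is now anchored.

Otherwise, one of the $3r'$ factors of $\Pi_i$ loses more than a fraction $1/(6rm)$ of its value in passing to $H_{i+1}$. Let $pq$ be the corresponding edge of $\mathcal T$. Then $\phi(p)\ne\phi(q)$, and Lemma 6(b) gives
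$$g_{H_i}(\phi(p),z_i)\,g_{H_i}(z_i,\phi(q))\ge\frac{g_{H_i}(\phi(p),\phi(q))}{12rm}.$$
Insert a single new node $\nu'$, at position $z_i$, that subdivides both $pq$ and $j\nu$. It has degree four and is anchored by $j$. The product of $g_{H_i}$ over the edges of the resulting multigraph is at least the right side of (11).

This multigraph is connected and has exactly one cycle, possibly of length two. The cycle passes through $\nu$, so $\nu$ has two edges on the cycle and two off it. Pair each cycle edge at $\nu$ with a different non-cycle edge at $\nu$. Delete $\nu$, and replace each pair by one edge joining its two other ends.

Deleting $\nu$ leaves three trees, and the two new edges join them into one tree $\mathcal T'$. All remaining degrees are unchanged. By (2), the product of $g_{H_i}$ over the edges does not decrease, so (11) holds.

Every anchored node of $\mathcal T$ is still anchored. Indeed, its anchoring edge does not meet $\nu$, and that edge is not $pq$ because $\phi(p)\neq\phi(q)$. The unanchored node $\nu$ has been replaced by the anchored node $\nu'$. This completes the construction.

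Lemma 7, the induction hypothesis and (11) now give
$$U_H(I)\ \ge\ g_H(x_j,y)\,\frac{U_{H_i}(z_i,B)}{g_{H_i}(z_i,y)}\ \ge\ g_H(x_j,y)\,2^{r'}\Lambda^{-(s-1)}\frac{\Pi_0}{24rm}\ =\ 2^{r'}\Lambda^{-s}\,\mathrm{val}_H(\mathcal T).\qquad∎$$

### 4.3 The upper bound

Moving one leaf of a diagram and using (2) shows that
$$\lambda_{yv}\,T(v,B)\le T(y,B)\qquad(yv\in E).\tag{12}$$
Write $M_y=M_y^G$. For a spanning subgraph $H$, put
$$Q_y^H=M_y^2\Big(M_y+\sum_{v:\,yv\in E(H)}\lambda_{yv}M_v\Big).$$
We show by induction on $|E(H)|$ that
$$M_z^H[B]\le\sum_yg_H(z,y)\,Q_y^H[B]\qquad(|B|\ge3).\tag{13}$$

If $z$ is isolated in $H$, then $M_z^H=\tan h$ with $h=\sum_{j:\,x_j=z}t_j$. From $\tan'=1+\tan^2$ we get $\tan h-h\preceq\tan^3h\preceq M_z^3$, which gives (13).

Otherwise, take an edge $e=zv$ of $H$. By (7), the induction hypothesis, (4) and (10),
$$M_z^H[B]\le\sum_yg_H(z,y)\,Q_y^{H-e}[B]+\lambda_e(M_z^2M_v)[B].$$
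The last term is $(Q_z^H-Q_z^{H-e})[B]$ and $g_H(z,z)=1$, so (13) follows.

Let $c_0=1$ and $c_r=\sum_{r_1+r_2+r_3=r-1}c_{r_1}c_{r_2}c_{r_3}$. These numbers count ternary trees, so $c_r=\binom{3r}{r}/(2r+1)\le8^r$. We claim that
$$M_z[B]\le|B|!\,c_r\,(n+2m)^r\,T(z,B)\qquad(|B|=2r+1).$$
For $r=0$ this is an equality. For $r\ge1$, take $H=G$ in (13). The right side has $n+2m$ triple products. Expand each over the ordered partitions $(B_1,B_2,B_3)$ of $B$ into odd sets, and apply the induction hypothesis and (12). Joining three diagrams at a new node gives
$$g(z,y)\,T(y,B_1)\,T(y,B_2)\,T(y,B_3)\le T(z,B).$$
There are $|B|!/(|B_1|!\,|B_2|!\,|B_3|!)$ partitions with given sizes, so the claim follows. This proves Theorem 2. ∎

## 5. Sampling a cluster through prescribed vertices

### 5.1 Normalisation and conventions

In Sections 5 and 6 we assume that **$G$ is simple, the terminals have distinct positions, and all $\lambda_e\in[1/2,3/4]$.** This loses no generality, for the following reasons.

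First, attach a new pendant vertex to each $x_j$ by an edge with $\lambda=1/2$, and move terminal $j$ to it. By (1), this multiplies $u_G$ by $2^{-k}$.

Second, the weights $\beta$ multiply for edges in parallel, and the weights $\lambda$ multiply for edges in series. Replace each edge by parallel edges with $\beta\in(1,3]$, that is, with $\lambda\le1/2$. Write each such $\lambda$ as $(3/4)^s\lambda'$ with $s\ge1$ and $\lambda'\in(9/16,3/4]$, and replace the edge by the corresponding path. The joint law of the existing spins is unchanged, and the new instance has size polynomial in $L$.

Let $n$ and $m$ now refer to the new graph, and put $N=\max(12,n+2m)$. Then $k\le N$. Fix linear orders on $V$ and $E$. Until Section 6.2, we assume an oracle for the exact values $g_H(a,b)$.

Let $f$ be a nonnegative function on a finite set. A *sampler for $f$ with bound $A$* outputs a random element $\zeta$ and a weight $W\in[0,A]$ such that
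$$\mathbb E\big[W\mathbf 1_{\zeta=\zeta_0}\big]=f(\zeta_0)\quad\text{for every }\zeta_0.$$
To *reject* means to output weight zero. All our samplers use $N^{O(1)}$ operations and oracle calls.

### 5.2 Explorations

An *exploration* $\gamma$ of $H$ starts at a vertex and consists of finitely many steps. In each step it examines the first unexamined edge at its current vertex, and then either crosses that edge or stays where it is.

Let $H\setminus\gamma$ be $H$ with the examined edges deleted, and let $\lambda^\gamma$ be the product of the weights of the crossed edges. Put
$$\rho_H(\gamma)=\lambda^\gamma Z_{H\setminus\gamma}/Z_H .$$
Under concatenation,
$$\rho_H(\gamma\gamma')=\rho_H(\gamma)\,\rho_{H\setminus\gamma}(\gamma').\tag{14}$$
Write $\gamma:a\to b$ if $\gamma$ starts at $a$ and stops on first reaching $b$. For $a=b$ this means that $\gamma$ is empty.

Given $\eta$ with $\partial\eta=a\oplus b$, explore from $a$ and cross an examined edge exactly when it lies in $\eta$. By parity, the exploration cannot get stuck before it reaches $b$. Removing the crossed edges from $\eta$ gives a bijection
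$$\{\eta:\partial\eta=a\oplus b\}\ \longleftrightarrow\ \{(\gamma,\eta'):\ \gamma:a\to b,\ \ \eta'\subseteq E(H\setminus\gamma),\ \ \partial\eta'=\emptyset\}.\tag{15}$$

If $g_H(a,b)>0$, we can draw $\gamma:a\to b$ with probability $\rho_H(\gamma)/g_H(a,b)$. When examining $e=zv$ at $z$ in the current graph $H'$, stay or cross with odds
$$g_{H'-e}(z,b)\ :\ \lambda_e\,g_{H'-e}(v,b).$$
By (4), the probabilities telescope to the required value.

We can also draw a *random even subgraph* of $H$, meaning $\eta$ with $\partial\eta=\emptyset$ and probability $\lambda^\eta/Z_H$. Take an edge $e=ab$ and include it with odds $\lambda_eg_{H-e}(a,b):1$. If it is included, draw $\gamma:a\to b$ in $H-e$ and include its crossed edges. Then continue on the edges not yet examined. This is correct by (3) and (15).

Let $\mathcal N(\gamma)$ be the set of vertices that are equal or adjacent in $G$ to a vertex visited by $\gamma$. Both ends of every examined edge lie in $\mathcal N(\gamma)$.

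For a list $Y$ of $s$ vertices, define
$$\Theta(a,b;Y)=\max\ g(a,y_1)\,g(y_1,y_2)\cdots g(y_s,b),$$
where the maximum is over all orderings $y_1,\dots,y_s$ of $Y$. For empty $Y$ this is $g(a,b)$. By (2), $\Theta(a,b;Y)$ bounds the product of $g$ along any vertex sequence from $a$ to $b$ that contains every vertex of $Y$.

**Lemma 8.** *Let $X$ be a set of $s$ vertices. On explorations $\gamma:a\to b$ of $H$, the function $\rho_H(\gamma)\mathbf 1[X\subseteq\mathcal N(\gamma)]$ has a sampler with bound $N^{3s}\Theta(a,b;X)$.*

*Proof.* Suppose $X\subseteq\mathcal N(\gamma)$. For $z\in X$, let $z'$ be the first vertex visited by $\gamma$ that is equal or adjacent to $z$. List $X$ as $z_1,\dots,z_s$ in the order of the first visits to the vertices $z'$, breaking ties by the order on $V$. Call $(z_1,z_1',\dots,z_s,z_s')$ the *signature* of $\gamma$.

The sampler guesses a signature uniformly from $V^{2s}$. It rejects unless the $z_i$ list $X$ and each $z_i'$ is a vertex of $H$ equal or adjacent to $z_i$. It then draws explorations
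$$a\to z_1',\qquad z_1'\to z_2',\qquad\dots,\qquad z_s'\to b,$$
each in the graph left by its predecessors. Let $W$ be $n^{2s}$ times the product of the $s+1$ corresponding two-point functions in those graphs, and reject if one of them is zero. Finally, reject unless the concatenation is an exploration $a\to b$ with the guessed signature.

Each admissible $\gamma$ arises from exactly one guess and one sequence of pieces, obtained by cutting $\gamma$ at its first visits to the $z_i'$. By (14), the probability of this outcome times $W$ is $\rho_H(\gamma)$.

By (2), replacing $z_i'$ by $z_i$ changes each of two factors $g$ by a factor of at most $2$. Hence $W\le(4n^2)^s\Theta(a,b;X)$. ∎

### 5.3 Clusters

**Lemma 9.** *Let $a,b\in V(H)$, and let $Y=(y_1,\dots,y_s)$ be a list of vertices of $H$ with $2s\le N$. The function $C\mapsto\mu_H^{a,b}(C)\mathbf 1[Y\subseteq C]$ has a sampler with bound $N^{5s}\Theta(a,b;Y)$.*

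*Proof.* We explore two copies of $H$. A *history* of length $i$ is a sequence
$$\mathfrak h=(\gamma_0;\ z_1,\gamma_1^1,\gamma_1^2;\ \dots;\ z_i,\gamma_i^1,\gamma_i^2)$$
of the following form.

- First, $\gamma_0:a\to b$ explores copy 1. Put $H_0^1=H\setminus\gamma_0$ and $H_0^2=H$.
- For $l\ge1$, the vertex $z_l$ lies in $\mathcal N_{l-1}$, the set of vertices of $H$ that belong to $\mathcal N(\gamma)$ for some earlier exploration $\gamma$.
- For $c=1,2$, the exploration $\gamma_l^c:y_l\to z_l$ explores $H_{l-1}^c$, and $H_l^c=H_{l-1}^c\setminus\gamma_l^c$.

Let $\rho(\mathfrak h)$ be the product of the weights $\rho$ of these explorations, each taken in the graph that it explores.

Define a law $\mathbb P_{\mathfrak h}$ on triples as follows. For $c=1,2$ independently, let $\eta_c$ consist of the edges crossed in copy $c$ and a random even subgraph of $H_i^c$. Then obtain $\omega$ by sprinkling on $H$.

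Let $A_l$ be the event that $z_l$ is the least vertex of $\mathcal N_{l-1}$ joined to $y_l$ by a path, possibly empty, in $\omega\cap E(H_{l-1}^1)\cap E(H_{l-1}^2)$. Given the history up to $z_l$, this event depends only on $\omega$.

*An exact decomposition.* Fix $C\supseteq Y$, and let $A_0$ be the event that the component of $a$ in $\omega$ is $C$. We show that, for $0\le i\le s$,
$$\mu_H^{a,b}(C)=\sum_{\mathfrak h\text{ of length }i}\rho(\mathfrak h)\,\mathbb P_{\mathfrak h}(A_0\cap\dots\cap A_i).\tag{16}$$
For $i=0$ this follows from (15).

Let $\mathfrak h$ have length $i<s$. On $A_0$, there is a path in $\omega$ from $y_{i+1}$ to $a\in\mathcal N_i$. Up to its first visit to $\mathcal N_i$, this path uses no examined edge, because examined edges have both ends in $\mathcal N_i$. So, on $A_0$, the event $A_{i+1}$ holds for exactly one choice of $z_{i+1}$.

Fix a choice of $z_{i+1}$ and let $A=A_0\cap\dots\cap A_{i+1}$. On $A$, switch along a $y_{i+1}$–$z_{i+1}$ path in $\omega\cap E(H_i^1)\cap E(H_i^2)$. This preserves $\omega$, the weight of the triple, and the status of every examined edge. It changes the boundary of the unexamined part of each $\eta_c$ from $\emptyset$ to $y_{i+1}\oplus z_{i+1}$, and it is a bijection between these two families of triples in $A$. Applying (15) in both copies gives
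$$\mathbb P_{\mathfrak h}(A)=\sum_{\gamma^1,\gamma^2:\ y_{i+1}\to z_{i+1}}\rho_{H_i^1}(\gamma^1)\,\rho_{H_i^2}(\gamma^2)\ \mathbb P_{(\mathfrak h;\,z_{i+1},\gamma^1,\gamma^2)}(A).$$
Multiplying by $\rho(\mathfrak h)$ and summing over $z_{i+1}$ and $\mathfrak h$ proves (16) for $i+1$.

*The sampler.*

1. For each $l$, guess uniformly a vertex $z_l\in V(H)$ and a *parent*, which is the index of one of the $2l-1$ explorations that precede $z_l$ in a history. There are at most $(2sn)^s\le N^{2s}$ possible guesses.
2. Generate the $2s+1$ explorations in order, using Lemma 8. For each exploration, take $X$ to be the set of those $z_l$ that have it as their parent.
3. Reject unless the parent of each $z_l$ is the earliest exploration $\gamma$ with $z_l\in\mathcal N(\gamma)$.
4. Draw $\omega$ from $\mathbb P_{\mathfrak h}$ and let $C$ be the component of $a$. Reject unless $Y\subseteq C$ and $A_1,\dots,A_s$ all hold.
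5. Output $C$. Its weight is the number of possible guesses times the product of the weights from step 2.

Each history passes step 3 for exactly one guess. So steps 1–3, with the weight of step 5, form a sampler for $\rho(\mathfrak h)$. By (16), the whole procedure is a sampler for the required function.

*The bound.* The sets $X$ have total size at most $s$. So the output weight is at most $N^{5s}$ times a product of $2s+1$ factors $\Theta$, each of which is the product of $g$ along a vertex sequence.

The sequences for $\gamma_l^1$ and $\gamma_l^2$ together form a closed sequence through $z_l$ and $y_l$. The vertex $z_l$ also occurs in the sequence of its parent. Start with the sequence of $\gamma_0$, and for $l=1,\dots,s$ insert the $l$-th closed sequence at an occurrence of $z_l$. The result is one sequence from $a$ to $b$ that contains $Y$. The product of the factors $\Theta$ is therefore at most $\Theta(a,b;Y)$. ∎

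## 6. Proof of Theorem 1

### 6.1 A bounded unbiased estimator

For a nonempty set $B$ of terminals of even size, define
$$T_2(a,b;B)=\max\ T(a,B')\,T(b,B\setminus B'),$$
where the maximum is over subsets $B'\subset B$ of odd size. Let $Y=(y_1,\dots,y_s)$, and let $P_1,\dots,P_s$ be disjoint nonempty sets of terminals of even size. Then
$$\Theta(a,b;Y)\prod_{l=1}^sT_2(y_l,y_l;P_l)\le T(a,b,P_1\cup\dots\cup P_s).\tag{17}$$
To see this, take a path from $a$ to $b$ whose internal nodes are at the $y_l$, in the optimal order. At the node for $y_l$, attach the two diagrams that attain $T_2(y_l,y_l;P_l)$, identifying their extra leaves with that node. The result is a diagram whose value is the left side.

Next we expand $R_C^H$. Let $E_C$ be the set of edges of $H$ that meet $C$. For $e\in E_C$, let $H_e$ be $H$ with the earlier edges of $E_C$ deleted. The terminals have distinct positions, so deleting an isolated vertex does not change $F$. By (6),
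$$R_C^H=\prod_{e\in E_C}(1-d_e^{H_e})^{-2}.$$
Using $(1-d)^{-2}=\sum_{i\ge0}(i+1)d^i$, we obtain
$$R_C^H[B]=\sum_{\{P_1,\dots,P_s\}}\ \sum_{e_1,\dots,e_s\in E_C}\kappa(e_1,\dots,e_s)\prod_{l=1}^sd_{e_l}^{H_{e_l}}[P_l].\tag{18}$$
The first sum is over the partitions of $B$ into blocks of even size, indexed in the order of their least elements. If $e$ occurs $n_e$ times among $e_1,\dots,e_s$, then $\kappa=\prod_e(n_e+1)!\le(s+1)^s\le N^s$.

**Proposition 10.** *Let $B$ be a nonempty set of terminals, and put $\Gamma(B)=(|B|-1)!\,N^{7(|B|-1)}$. Using $N^{O(1)}$ operations and oracle calls, one can generate a nonnegative random variable that*

- *has mean $M_a^H[B]$ and is at most $\Gamma(B)\,T(a,B)$, if $|B|$ is odd;*
- *has mean $D_{ab}^H[B]$ and is at most $\Gamma(B)\,T_2(a,b;B)$, if $|B|$ is even and $a,b\in V(H)$.*

*Proof.* We recurse on $|B|$. Let $j=\min B$. If $a$ or $x_j$ is not in $H$, output zero. Otherwise proceed as follows, where rejecting means outputting zero.

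1. In the even case, swap $a$ and $b$ with probability $1/2$.
2. Partition $B\setminus j$ into the cycles of a uniformly random permutation. A partition $\pi$ then has probability $p(\pi)=\prod_{P\in\pi}(|P|-1)!\,/\,(|B|-1)!$. In the odd case, reject unless every block has even size. In the even case, reject unless exactly one block $P_0$ has odd size. Let $P_1,\dots,P_s$ be the blocks of even size.
3. For $l=1,\dots,s$, choose an oriented edge $e_l=(y_l,v_l)$ of $G$ uniformly and independently. Reject if one of these edges is not in $H$.
4. Use Lemma 9 to sample $(C,W)$ for $\mu_H^{a,x_j}$, with $Y=(y_1,\dots,y_s)$. Reject unless $W>0$ and each $y_l$ is the least endpoint of $e_l$ that lies in $C$.
5. By independent recursive calls, obtain estimates $X_l$ of $D_{y_lv_l}^{H_{e_l}-e_l}[P_l]$ for $l=1,\dots,s$. In the odd case put $X_0=1$. In the even case let $X_0$ be twice an independent recursive estimate of $M_b^{H-C}[P_0]$.
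6. Output
$$\frac{(2m)^s}{p(\pi)}\ W\,\kappa(e_1,\dots,e_s)\,X_0\prod_{l=1}^s\alpha_{e_l}^{H_{e_l}}\lambda_{e_l}X_l .$$

*Mean.* For each $C$ and each tuple in $E_C^s$, exactly one choice of orientations passes step 4. Given steps 1–4, the $l$-th factor of the last product has mean $d_{e_l}^{H_{e_l}}[P_l]$. By (18) and (8), the mean in the odd case is
$$\sum_C\mu_H^{a,x_j}(C)\,R_C^H[B\setminus j]=K^H_{a x_j}[B\setminus j]=M_a^H[B].$$
In the even case, the two outcomes of step 1 contribute the two sums in (9).

*Bound.* Step 3, Lemma 9 and $\kappa$ contribute numerical factors of at most $N^s$, $N^{5s}$ and $N^s$. Together with the factor $2$ in the even case, their product is at most $N^{7|\pi|}$. The recursive calls contribute $\prod_{P\in\pi}\Gamma(P)$, and
$$\frac{N^{7|\pi|}}{p(\pi)}\prod_{P\in\pi}\Gamma(P)=\Gamma(B).$$
The remaining factor is
$$\Theta(a,x_j;Y)\prod_{l=1}^s\lambda_{e_l}T_2(y_l,v_l;P_l),$$
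multiplied by $T(b,P_0)$ in the even case. By (12) and (17), this is at most $T(a,B)$ in the odd case. In the even case it is at most $T(a,B\setminus P_0)\,T(b,P_0)\le T_2(a,b;B)$.

*Time.* Each call removes one terminal and passes disjoint sets of terminals to its recursive calls. So there are at most $|B|$ calls in total. ∎

If $k$ is odd, the algorithm outputs zero. If $k$ is even, apply Proposition 10 with $H=G$, $a=x_1$ and $B=\{2,\dots,k\}$. Call the resulting random variable $X$ a *trial*, and write $U=U_G(x_1,\dots,x_k)$.

Theorem 2 gives $T(x)\le N^{3r}U$, and this also holds for $k=2$, where $T=U$. Therefore
$$\mathbb EX=U,\qquad 0\le X\le N^{8(k-2)}\,T(x)\le N^{10k}\,U.\tag{19}$$

### 6.2 Removing the oracle

Theorem GJ approximates any $g_H(a,b)$ within a factor $e^{\pm\delta}$ in time polynomial in $L$ and $1/\delta$. To meet its unary convention, first round each $\lambda_e$ to a multiple of $1/\lceil100m/\delta\rceil$. This changes $g_H(a,b)$ by a factor within $e^{\pm\delta/2}$, because $g_H(a,b)$ is a ratio of polynomials of degree at most $m$ with nonnegative coefficients. Whether $g_H(a,b)=0$ is decided exactly by testing connectivity.

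A trial uses oracle values in only two ways:

- in the odds of the binary choices of Section 5.2;
- in factors $g_H(a,b)$ or $1/(1+\lambda_eg_H(a,b))$ of the output.

Make a fresh query for each use, and let $J=N^{O(1)}$ bound the number of queries in a trial. Put $\delta=\varepsilon/(8J)$.

Suppose first that every answer is within a factor $e^{\pm\delta}$ of the truth. Then each outcome of a binary choice has its ideal probability up to $e^{\pm2\delta}$, and each output factor has its ideal value up to $e^{\pm\delta}$. For each complete sequence of choices, the product of its probability and its output therefore changes by a factor within $e^{\pm2J\delta}$.

All outputs are nonnegative. So by (19), the perturbed trial has mean $\bar U\in[e^{-\varepsilon/4}U,\,e^{\varepsilon/4}U]$ and is at most $2N^{10k}U$. If $U=0$, it is identically zero. Otherwise its variance is at most $2N^{10k}U\bar U$. By Chebyshev's inequality, the average of $O(N^{10k}\varepsilon^{-2})$ independent trials is within a factor $e^{\pm\varepsilon}$ of $U$ with probability at least $9/10$.

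In the actual algorithm, answer each query by the median of independent runs of the algorithm of Theorem GJ. Use enough runs that the probability of any inaccurate answer, over all trials, is at most $1/20$. Couple this algorithm with one in which every inaccurate answer is replaced by the true value. In the latter, the trials are independent and identically distributed, and the bounds on the mean and maximum hold for every fixing of the oracle's random bits. The two algorithms agree with probability at least $19/20$.

Finally, simulate all random choices by fair bits, with total variation error at most $1/20$. Multiply the average by $(-1)^{k/2-1}$, and by $2^k$ to undo the normalisation. The result has the required accuracy with probability at least $4/5$, and the running time is $L^{O(k)}\varepsilon^{-O(1)}$. This proves Theorem 1. ∎

## 7. Proof of Theorem 3

**(a)** It is NP-complete to decide whether a connected planar cubic graph has a Hamilton cycle [GJT76]. Let $G$ be such a graph, with $n$ vertices and $m=3n/2$ edges. Place two terminals at every vertex, so that $k=2n$.

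Let $\lambda=(\beta-1)/(\beta+1)$, and give every edge the weight $\lambda_e=\theta:=\lambda^\ell$. This is equivalent to subdividing every edge into $\ell$ edges of weight $\beta$. The subdivided graph is planar and has maximum degree three.

By (2) and the high-temperature expansion,
$$\theta^{\operatorname{dist}(a,b)}\le g(a,b)\le2^m\theta^{\operatorname{dist}(a,b)}.$$
Let $\tau$ be the least total length $\sum_{pq}\operatorname{dist}(\phi(p),\phi(q))$ of a diagram. Theorem 2, applied to the unsubdivided graph, gives
$$\log U_G=-\tau\,\ell\log(1/\lambda)+O(n^2),$$
with an absolute implied constant. If $\ell$ is a sufficiently large constant multiple of $n^2$, a factor-2 approximation of $U_G$ determines the integer $\tau$.

It remains to show that $\tau\le n$ exactly when $G$ is Hamiltonian. Given a Hamilton cycle $v_1,\dots,v_n$, join the two terminals at $v_1$ by a path with internal nodes at $v_2,\dots,v_n$. For $i\ge2$, attach the two terminals at $v_i$ to the node at $v_i$. This diagram has length $n$.

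Conversely, replace each edge of a diagram of length at most $n$ by a shortest path in $G$. The result is a connected spanning multigraph with at most $n$ edges and all degrees even. Every degree must then be two, so it is a Hamilton cycle.

**(b)** An external field multiplies the weight of a configuration by a rational $b_v>0$ for each $v$ with $\sigma_v=+1$. It is nonnegative if all $b_v\ge1$. With nonnegative fields, the partition function has an FPRAS [JS93]. With arbitrary fields, approximating it is #BIS-hard [GJ07].

Take an instance with arbitrary fields, and add a vertex $z$ with no field. For each $v$ with $b_v<1$, remove the field at $v$ and add an edge $zv$ with $\beta_{zv}=1/b_v$. All fields are now nonnegative. Let $Z_\pm$ be the total weight of the configurations with $\sigma_z=\pm1$.

Then $Z_-$ is the original partition function times $\prod_{v:\,b_v<1}b_v^{-1}$. Both $Z_+$ and $Z_++Z_-$ are partition functions with nonnegative fields, so both have an FPRAS.

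Attach two new pendant vertices to $z$, with $\lambda=1/2$ and no field. The covariance of their spins is
$$\tfrac14\operatorname{Var}(\sigma_z)=\frac{Z_+Z_-}{(Z_++Z_-)^2}.$$
An FPRAS for this covariance would therefore give an FPRAS for $Z_-$, and hence for #BIS. ∎

Theorem 3(a) rules out a running time polynomial in both $L$ and $k$, unless $\mathrm{NP}=\mathrm{RP}$. We leave open whether time $f(k)\,(L/\varepsilon)^{O(1)}$ is achievable.
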